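\documentclass[12pt,a4paper]{article}

\usepackage{latexsym,amssymb,amsthm,amsmath}

\title{\bf The number of edges of a $k$-planar bipartite graph with given parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand*{\proofname}{\bf Proof}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}

\def\lcr{{\rm lcr}}

\centerline{\sc Abstract}
Suppose that a bipartite graph with parts of $x\ge 2$ and $y$ vertices is drawn with at most $k$ crossings on every edge. We prove that it has at most $2y+(4k+2)(x-2)$ edges. For every $k$ this bound is attained whenever $y\ge(4k+2)(x-2)$.

We also show that the asymptotic constant in the crossing lemma for bipartite graphs is at most $1/6$, and that it equals $1/6$ for drawings in which one part lies on an uncrossed closed curve. The last section deals with complete bipartite graphs. We draw $K_{m,n}$ with at most $mn/6+O(m+n)$ crossings on every edge. This is optimal among drawings of the same kind in which adjacent edges do not cross.

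\section{\bf Introduction}

All graphs in this paper are finite and simple. We write $v(G)$ and $e(G)$, or just $v$ and $e$, for the numbers of vertices and edges of a graph~$G$, and $d(b)$ for the degree of a vertex~$b$. The parts of a bipartite graph are called $X$ and $Y$, and their sizes are $x$ and~$y$. For a real number $t$ we put $t_+=\max(t,0)$.

\begin{defin}
A graph is {\it $k$-planar} if it has a plane drawing with at most $k$ crossing points on every edge. The least such $k$ is the {\it local crossing number} $\lcr(G)$.
\end{defin}

The problem of finding the largest number of edges of a $k$-planar graph goes back to Pach and T\'oth~\cite{PT}. For bipartite graphs it has been treated one value of $k$ at a time. Euler's formula gives $2v-4$ for $k=0$. Karpov~\cite{K} proved the bound $3v-8$ for $k=1$ and found the exact maximum for every~$v$. The bounds $3.5v-7$ for $k=2$ and $4v-8$ for $k=3$ are proved in~\cite{ABKPU} and~\cite{BP}. For large $k$ the best known upper bound is $(1.84\sqrt k+O(1))v$, due to Hungerl\"ander~\cite{H}.

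These bounds are far from the truth when the parts have very different sizes. Czap, Przyby\l o and \v Skrabul'\'akov\'a~\cite{CPS} constructed bipartite $1$-planar graphs with $2y+6x-12$ edges for $y\ge 6x-12$ and conjectured that this is the maximum. The conjecture was proved by Huang, Ouyang and Dong~\cite{HOD}. Our main result solves this problem for all $k$ at once.

\begin{thm}
\label{main}
Let $k\ge 0$ and $x\ge 2$. A bipartite $k$-planar graph with parts of sizes $x$ and $y$ has at most
$$2y+(4k+2)(x-2)$$
edges. This bound is attained for all $y\ge(4k+2)(x-2)$.
\end{thm}

For $k=0$ this is Euler's bound, and for $k=1$ it is the theorem of~\cite{HOD}. For $x=3$ it says that $K_{3,n}$ is $k$-planar if and only if $n\le 4k+2$, which is a theorem of Angelini, Bekos, Kaufmann, Kindermann and Schneck~\cite{ABKKS}. We do not study the faces of a drawing, as is usual for small~$k$. Instead we remove the part $X$ from the sphere and pass to the universal cover.

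As a consequence we obtain tight bounds for graphs which need not be bipartite. For $k=1$ the bound on matchings is due to Biedl and Wittnebel~\cite{BW}.

\begin{cor}
\label{match}
Let $k\ge 1$, and let $G$ be a $k$-planar graph with minimum degree at least~$3$. Then every independent set of $G$ has at most $\frac{4k+2}{4k+3}(v-2)$ vertices, and $G$ has a matching with at least $\min\bigl(\frac v3,\frac{v+8k+4}{4k+3}\bigr)$ edges. For every $k$ both bounds are attained for infinitely many~$v$.
\end{cor}

For parts of comparable size and large $k$, the known upper bounds come from the crossing lemma. Let $\kappa'$ be the constant such that the least number of crossings in a drawing of a bipartite graph with $v\ll e\ll v^2$ is $(\kappa'+o(1))e^3/v^2$. Its existence is proved in~\cite{CRSW}. Extending the recent proof of Zarankiewicz's conjecture~\cite{O}, Hungerl\"ander~\cite{H} showed that $\kappa'\ge 4/27$. The upper bounds known to us come from the inequality $\kappa'\le2\kappa$, where $\kappa$ is the corresponding constant for all graphs. The construction of~\cite{PT} gives $2\kappa\le 16/(9\pi^2)\approx0.180$, and this inequality is strict~\cite{LS}. We prove that $\kappa'\le 1/6$, and that $1/6$ is the exact constant for the following class of drawings.

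\begin{defin}
A drawing of a bipartite graph is {\it aligned} if some simple closed curve passes through all vertices of one part and has no other point in common with the drawing.
\end{defin}

For example, Zarankiewicz's optimal drawings of $K_{m,n}$ are aligned.

\begin{thm}
\label{cross}
An aligned drawing of a bipartite graph with $e\ge 2v$ has at least
$$\sum_{r,s\ge1}(e-2ry-2sx)_+\ \ge\ \frac{(e-2v)^3}{24xy}\ \ge\ \frac{(e-2v)^3}{6v^2}$$
crossings. There are aligned straight-line drawings with $v\ll e\ll v^2$ and $(\frac16+o(1))e^3/v^2$ crossings. In particular, $\kappa'\le 1/6$.
\end{thm}

The same drawings give arbitrarily large bipartite $k$-planar graphs with more than $\sqrt{2k}\,v$ edges. A random bipartition of the construction of~\cite{PT} gives only about $1.36\sqrt k\,v$.

Karpov~\cite{K} also listed the complete bipartite graphs which are $1$-planar. For large $k$ this is a local version of the brick factory problem. The result of~\cite{O} implies that $\lcr(K_{m,n})\ge mn/8-O(m+n)$, and the straight-line drawings of~\cite{AD} have about $3mn/14$ crossings on the worst edge.

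\begin{thm}
\label{complete}
The graph $K_{m,n}$ has an aligned drawing in which adjacent edges do not cross and every edge has at most $mn/6+O(m+n)$ crossings. For $m,n\ge6$, every aligned drawing of $K_{m,n}$ in which adjacent edges do not cross has an edge with at least $(m-6)(n-6)/6$ crossings.
\end{thm}

Theorem~\ref{main} holds for all drawings, but the lower bounds in theorems~\ref{cross} and~\ref{complete} are proved only for aligned ones. We conjecture that $\kappa'=1/6$, and we have not been able to prove this. Nor do we determine the largest number of edges for $k\ge4$ and parts of equal size.

\section{\bf Drawing of a graph}

It is convenient to draw graphs on the sphere. Every drawing in this paper satisfies three conditions.

\smallskip
$1^\circ$. {\it Each edge is a simple piecewise smooth curve which contains no vertex except its ends.}

\smallskip
$2^\circ$. {\it Two edges have finitely many common inner points, and they cross at each of them.}

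\smallskip
$3^\circ$. {\it No point is an inner point of three edges.}

\smallskip
Two edges may cross several times, and each of these crossings is counted. Adjacent edges may cross unless we say otherwise. In constructions we may ignore condition~$3^\circ$, since a small perturbation restores it and preserves the number of crossings of every pair of edges.

\begin{defin}
The {\it star} of a vertex $b\in Y$ consists of $b$ and the edges incident to it. We call $b$ the {\it centre} of the star.
\end{defin}

In an aligned drawing we always denote by $X$ the part which lies on the closed curve. The curve bounds two closed discs, called the {\it sides} of the drawing. Each star lies in one side.

\section{\bf Proof of the bound}

Let $G$ be a bipartite graph drawn with at most $k$ crossings on every edge. Since $e-2y=\sum_{b\in Y}(d(b)-2)$, the bound of theorem~\ref{main} follows from the inequality
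\begin{equation}
\label{e1}
\sum_{b\in Y}(d(b)-2)_+\le(2k+1)(2x-4).
\end{equation}
For $x=2$ both sides are zero. {\sf From now on let $x\ge3$.}

We shall divide the sphere into $2x-4$ cells and let each star of degree $d\ge3$ choose $d-2$ of them, possibly with repetitions. Then we shall prove that no cell is chosen more than $2k+1$ times. This way of counting is a discrete relative of Przytycki's area argument for arcs on punctured surfaces~\cite{P}.

\subsection{Tripods in a disc}

Let three points $p_1,p_2,p_3$ divide the boundary of a closed disc $\Delta$ into open arcs $I_1,I_2,I_3$, where $I_i$ goes from $p_i$ to $p_{i+1}$. Indices are taken modulo~$3$.

\begin{defin}
A {\it tripod} consists of three simple curves, called its {\it legs}, which start at a common inner point of~$\Delta$. The $i$-th leg ends on $I_i$ and has no other point on the boundary. The legs may cross each other.
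\end{defin}

The next lemma is the form of the $K_{3,n}$ bound of~\cite{ABKKS} that we need.

\begin{lem}
\label{tripod}
Every finite nonempty family of tripods contains a tripod whose first two legs together meet every other tripod of the family.
\end{lem}

\begin{proof}
For each tripod $T$ choose a simple curve $\gamma_T$ which lies in the union of the first two legs and joins their ends. The set $\Delta\setminus\gamma_T$ has two components. One of them contains~$p_2$. The other contains $I_3$, and we denote it by~$U_T$. Take $T$ for which $U_T$ is minimal under inclusion.

Assume that a tripod $T'$ does not meet $\gamma_T$. Since $T'$ is connected and has a point on $I_3$, it lies in~$U_T$. The set $\Delta\setminus U_T$ is connected, contains $p_2$ and does not meet~$\gamma_{T'}$. Hence it is disjoint from $U_{T'}$, that is, $U_{T'}\subset U_T$. The inclusion is strict, because $\gamma_{T'}$ lies in $U_T$ and not in~$U_{T'}$. This contradicts the choice of~$T$.
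\end{proof}

\subsection{The universal cover}

Remove from the sphere a small open disc around each vertex of~$X$. We obtain a surface $F$ with $x$ boundary circles. Every edge becomes a simple curve from a vertex of $Y$ to the boundary of $F$. Different edges end at different boundary points, and the edges of one star end on different circles.

A triangulation of the sphere with $x$ vertices has $2x-4$ faces. If we remove a small disc around each of its vertices, we obtain a surface homeomorphic to~$F$. Thus $F$ can be divided into $2x-4$ {\it hexagons}. Three alternate sides of each hexagon lie on the boundary of~$F$. We call the other three sides {\it seams}. Fix one such division. It need not be related to the drawing in any way.

Let $\widetilde F$ be the universal cover of~$F$. The surface $F$ deformation retracts onto the cubic graph dual to the division. Hence $\widetilde F$ consists of hexagons glued along seams according to the infinite cubic tree~$\cal T$. We identify these hexagons with the vertices of $\cal T$, and the seams with its edges. For a hexagon $H$ of $\widetilde F$, the three components of ${\cal T}-H$ are the {\it branches} at~$H$.

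We call the boundary components of $\widetilde F$ {\it lines}, and orient them so that $\widetilde F$ lies on the left. The hexagons met by a line form a directed path in $\cal T$ which is infinite in both directions. The two lines at the two ends of a seam pass this seam in opposite directions. Therefore each directed edge of $\cal T$ is used by exactly one line. In particular, {\sf the forward tails of different lines define different ends of the tree~$\cal T$.} We say that a line {\it points to} a branch if this branch contains a forward tail of the line.

A point of $\widetilde F$ above $b\in Y$ determines a lift of every edge incident to~$b$. These lifts form a {\it lifted star}. Its edges end on $d(b)$ different lines.

\begin{defin}
A hexagon $H$ of $\widetilde F$ is a {\it fork} of a lifted star if, for each of the three branches at $H$, some edge of the star ends on a line which points to this branch.
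\end{defin}

\begin{lem}
\label{forks}
A lifted star with $d\ge3$ edges has exactly $d-2$ forks.
\end{lem}

\begin{proof}
The $d$ lines on which the edges end define $d$ different ends of~$\cal T$. The union of the paths which join these ends is a subtree with $d$ ends, in which every vertex has degree $2$ or~$3$. Such a tree has $d-2$ vertices of degree~$3$, and these vertices are exactly the forks.
\end{proof}

\begin{lem}
\label{load}
A hexagon of $\widetilde F$ is a fork of at most $2k+1$ lifted stars.
\end{lem}

\begin{proof}
Let $H$ be a fork of $N$ different lifted stars. Take a finite subtree of $\cal T$ which contains $H$ and every hexagon that meets one of these stars. The union $\Delta$ of its hexagons is a closed disc. The stars do not meet the seams on the boundary of $\Delta$, so they meet this boundary only at the ends of their edges.

Let $\ell_1,\ell_2,\ell_3$ be the lines which contain sides of $H$, in their order around~$H$. Number the branches $B_1,B_2,B_3$ at $H$ so that $\ell_i$ comes from $B_{i-1}$ and goes into~$B_i$. A path meets a subtree in a path, so $\ell_i\cap\Delta$ is an arc of the boundary of~$\Delta$. Let $p_i$ be its initial point. It lies on a boundary seam of $\Delta$, and hence on none of our stars.

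The boundary arc from $p_i$ to $p_{i+1}$ contains $\ell_i\cap\Delta$. It also contains all boundary points of $\Delta$ which lie in $B_i$ and not on~$\ell_{i+1}$. A line different from $\ell_1,\ell_2,\ell_3$ does not meet $H$, so it lies entirely in the branch to which it points. Thus every line which points to $B_i$ meets $\Delta$ only in the arc from $p_i$ to~$p_{i+1}$. Since $H$ is a fork, each of our $N$ stars has three edges which form a tripod in~$\Delta$.

By lemma~\ref{tripod}, one of the stars has two edges which together meet each of the other $N-1$ stars. Two different lifted stars can meet only above a crossing of the drawing, even if they are lifts of the same star. Exactly two lifted edges pass through such a point. Hence our two lifted edges contain at least $N-1$ different points lying above crossings. Each lifted edge projects bijectively onto its edge, so it contains at most $k$ such points. Therefore $N-1\le 2k$.
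\end{proof}

\subsection{The end of the proof of the bound}

For each $b\in Y$ with $d(b)\ge3$ choose one lift of its star. Consider all pairs $(b,H)$ in which $H$ is a fork of the chosen lift. By lemma~\ref{forks}, the number of these pairs is the left side of~(\ref{e1}).

Fix a hexagon of $F$ and one of its lifts~$H_0$. For each pair $(b,H)$ with $H$ above this hexagon, apply to the chosen lift the unique covering transformation which takes $H$ to~$H_0$. We obtain a lifted star with fork~$H_0$. Different pairs give different lifted stars. This is clear for different vertices~$b$. For the same $b$ it holds because different covering transformations send the centre to different points.

By lemma~\ref{load}, at most $2k+1$ pairs lie above each of the $2x-4$ hexagons of~$F$. This proves~(\ref{e1}) and the bound of theorem~\ref{main}.

\subsection{Independent sets and matchings}

Let us derive the bounds of corollary~\ref{match}. Suppose that $t\ge1$ pairwise nonadjacent vertices of degree at least $3$ have all their neighbours in a set of $s$ other vertices. Then $s\ge3$, and~(\ref{e1}) gives
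\begin{equation}
\label{e2}
t\le(4k+2)(s-2).
\end{equation}
With $s=v-t$ this is the bound on independent sets.

By the Tutte--Berge formula, there is a set $S$ of $s$ vertices such that a maximum matching has $s+\sum_C\lfloor v(C)/2\rfloor$ edges, where $C$ runs over the components of $G-S$. Let $t$ of these components be single vertices, and let the others have $r$ vertices in total. Then the matching has at least $s+r/3$ edges. If $t=0$, this is at least~$v/3$. If $t\ge1$, then~(\ref{e2}) gives
$$v+8k+4=s+t+r+8k+4\le(4k+3)s+r\le(4k+3)(s+r/3).$$

\section{\bf Proof of the crossing lemma}

Consider an aligned drawing. Number the vertices of $X$ by $1,\dots,x$ along the closed curve. For $b\in Y$ and a neighbour $a$ of $b$, count the neighbours of $b$ less than $a$ and the neighbours of $b$ greater than~$a$. The smaller of these two numbers is the {\it depth}~$h_b(a)$.

\subsection{Two stars}

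For two stars with the same neighbours, the next lemma is the classical bound $\lfloor\frac d2\rfloor\lfloor\frac{d-1}2\rfloor$ for two stars of degree $d$ with the same rotation. The point of the lemma is that the neighbours which are not common also contribute.

\begin{lem}
\label{two}
Let $b$ and $c$ be different vertices of $Y$ in the same side, with sets of neighbours $S$ and~$T$. Then their stars have at least
$$\Sigma=\sum_{a\in S\cap T}\min\bigl(h_b(a),h_c(a)\bigr)$$
crossings with each other.
\end{lem}

\begin{proof}
{\bf 1.} {\it Parity of crossings.} Delete all other stars, and move the end $t$ of each edge $ct$ slightly forward along the curve. This affects only the crossings between $bt$ and~$ct$. For $s\in S$ and $t\in T$, let $z(s,t)$ be the number of crossings of $bs$ and $ct$, increased by $1$ if $s>t$, and taken modulo~$2$.

Two curves $sbs'$ and $tct'$ in a disc cross an odd number of times exactly when their ends alternate on the boundary. This means that
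$$z(s,t)+z(s',t)+z(s,t')+z(s',t')=0.$$
Hence $z(s,t)=\alpha(s)+\beta(t)$ for some functions $\alpha$ and $\beta$ with values modulo~$2$.

Call $(s,t)\in S\times T$ a {\it couple}, and give it the colour $\alpha(s)+\beta(t)$. Two couples are {\it separated} if both points of one are less than both points of the other. Let $(s,t)$ and $(s',t')$ be separated couples of the same colour. Then $z(s,t')+z(s',t)=0$, and exactly one of the inequalities $s>t'$ and $s'>t$ holds. Therefore $bs$ crosses $ct'$, or $bs'$ crosses~$ct$, in the original drawing.

Thus it is enough to find a family of couples, in which no first element and no second element is repeated, with at least $\Sigma$ separated pairs of the same colour.

\smallskip
{\bf 2.} {\it Choice of the couples.} For $0\le i\le x$ put
$$L(i)=\min\bigl(|S\cap[1,i]|,\,|T\cap[1,i]|\bigr),\qquad
R(i)=\min\bigl(|S\setminus[1,i]|,\,|T\setminus[1,i]|\bigr).$$
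The difference $L(i)-R(i)$ is nonpositive for $i=0$ and nonnegative for $i=x$, and it increases by at most $2$ at each step. Fix $i$ with $|L(i)-R(i)|\le1$.

Let $s_j$ and $t_j$ be the $j$-th smallest elements of $S\setminus T$ and $T\setminus S$. Let the family $\cal L$ consist of the couples $(a,a)$ with $a\in S\cap T$, $a\le i$, and the couples $(s_j,t_j)$ with $s_j,t_j\le i$. Then $|{\cal L}|=L(i)$. Each couple $(a,a)$ of $\cal L$ is separated from $L(a-1)$ couples of $\cal L$ lying before it, and $L(a-1)\ge\min(h_b(a),h_c(a))$.

Define a family $\cal R$ of $R(i)$ couples in the same way on the points greater than $i$, with the order reversed. Together the two families contain at least $\Sigma$ separated pairs lying inside one family. In addition, every couple of $\cal L$ is separated from every couple of~$\cal R$.

\smallskip
{\bf 3.} {\it Counting.} Let the two colours occur $p$ and $q$ times in $\cal L$, and $p'$ and $q'$ times in~$\cal R$. The number of separated pairs of the same colour in ${\cal L}\cup{\cal R}$ is at least
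$$\Sigma-pq-p'q'+pp'+qq'=\Sigma+(p-q')(p'-q).$$
The integers $p-q'$ and $p'-q$ differ by $|L(i)-R(i)|\le1$, so their product is nonnegative.
\end{proof}

\subsection{Summation}

For $a\in X$, a side $\sigma$ and $r\ge1$, let $D_r(a,\sigma)$ be the number of neighbours $b$ of $a$ which lie in $\sigma$ and satisfy $h_b(a)\ge r$. By lemma~\ref{two}, the number of crossings of the drawing is at least
$$\sum_{r\ge1}\sum_{a,\sigma}\binom{D_r(a,\sigma)}2=\sum_{r,s\ge1}\sum_{a,\sigma}\bigl(D_r(a,\sigma)-s\bigr)_+ .$$
A vertex $b\in Y$ has $(d(b)-2r)_+$ neighbours of depth at least $r$, so $\sum_{a,\sigma}D_r(a,\sigma)\ge e-2ry$. There are $2x$ pairs $(a,\sigma)$. Hence the number of crossings is at least
$$\sum_{r,s\ge1}(e-2ry-2sx)_+\ge\int_1^\infty\!\!\int_1^\infty(e-2ry-2sx)_+\,dr\,ds=\frac{(e-2v)^3}{24xy}.$$
Since $4xy\le v^2$, the lower bound of theorem~\ref{cross} is proved.

\section{\bf Extremal examples}

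\subsection{Examples for theorem~\ref{main}}

We first draw $K_{3,2k+1}$ inside a triangle $ABC$, with the part of size $3$ at the corners and with at most $k$ crossings on every edge. A drawing with these properties is known from~\cite{ABKKS}. We include one for completeness.

Let $P_A,P_B,P_C$ be the points with barycentric coordinates $(3:1:1)$, $(1:3:1)$ and $(1:1:3)$. Join them to the corners by segments. There are exactly three crossings: $P_AB$ crosses $P_BA$, $P_AC$ crosses $P_CA$, and $P_BC$ crosses~$P_CB$. Replace $P_A$ by $k$ points on a very short segment parallel to $AC$, and replace $P_B$ by $k$ points on a very short segment parallel to~$BC$.

Consider one of the copies of~$P_A$. Its edge to $B$ crosses only the $k$ edges from the copies of $P_B$ to~$A$. Its edge to $A$ crosses only edges from the other copies of $P_A$ to $C$, so it has at most $k-1$ crossings. Its edge to $C$ crosses $P_CA$ and at most $k-1$ edges from the other copies of $P_A$ to~$A$. The situation for the copies of $P_B$ is symmetric. The edges of $P_C$ have $k$, $k$ and $0$ crossings.

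Now let $x\ge3$ and $y\ge(4k+2)(x-2)$. Take a triangulation of the sphere with vertex set $X$, and put a copy of this drawing into each of its $2x-4$ faces. We obtain $(4k+2)(x-2)$ vertices of degree~$3$. Give each remaining vertex of $Y$ degree $2$, and draw its edges without crossings along an edge of the triangulation. After the edges of the triangulation are deleted, we have a bipartite $k$-planar graph with $2y+(4k+2)(x-2)$ edges. For $x=2$ take~$K_{2,y}$. This completes the proof of theorem~\ref{main}.

For $k\ge1$, $x\ge3$ and $y=(4k+2)(x-2)$, this graph has minimum degree~$3$. The set $Y$ is independent and has $\frac{4k+2}{4k+3}(v-2)$ vertices. Every matching has at most $x=\frac{v+8k+4}{4k+3}$ edges, and $x\le v/3$. This completes the proof of corollary~\ref{match}.

\subsection{Examples for theorem~\ref{cross}}

We stack copies of the band pattern which is familiar from two-layer drawings, see~\cite{ADFS}. Let $w\ge3$, and let $M$ be even and much larger than~$w$. The vertices are the integer points $(j,i)$ with $0\le i,j\le M$. For $0\le t<w$, join $(j,i)$ to $(j+t,i+1)$ by a segment whenever both points are vertices. We call $t$ the {\it shift} of this edge. The even rows form the part $X$, the odd rows form the part $Y$, and $e=(1-O(w/M))wv$.

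The drawing is aligned. Indeed, run along the even rows, alternately to the right and to the left, pass from one even row to the next through the outer face, and close the curve through the outer face.

Edges from $(j,i)$ and $(j',i)$ with shifts $t$ and $t'$ cross exactly when $j'-j$ lies strictly between $0$ and $t-t'$. Hence an edge with shift $t$ has at most
$$\sum_{t'=0}^{w-1}(|t-t'|-1)_+=\binom t2+\binom{w-1-t}2\le\binom{w-1}2$$
crossings. The total number of crossings is at most
$$v\sum_{t<t'}(t'-t-1)=\binom w3v.$$
If $w\to\infty$ and $w/M\to0$, then $v\ll e\ll v^2$, and the last number is $(\frac16+o(1))e^3/v^2$. This completes the proof of theorem~\ref{cross}.

\begin{rem}
1) For $w=\lfloor(3+\sqrt{8k+1})/2\rfloor$ these graphs are $k$-planar, and $w>\sqrt{2k}$. For $k=1$ and $k=3$ we obtain the optimal densities $3$ and~$4$.

2) The first bound of theorem~\ref{cross} is asymptotically tight also for every fixed~$w$. For $x=y$ and $e=wv$ it equals $v\sum_{r,s\ge1}(w-r-s)_+=\binom w3v$.

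3) The same constant $1/24$ occurs in the upper bound of Guy and Jenkyns~\cite{GJ} on the crossing number of $K_{m,n}$ on the torus.
\end{rem}

\section{\bf On complete bipartite graphs}

In this section we prove theorem~\ref{complete}. Let $|X|=m$ and $|Y|=n$.

\subsection{The drawing}

We measure angles in ${\mathbb R}/{\mathbb Z}$. Place $X$ evenly on the equator, and divide $Y$ as equally as possible between the two hemispheres. Regard a hemisphere as a disc, and place its $N\le\lceil n/2\rceil$ vertices evenly on a smaller concentric circle. Then perturb all angles very slightly, so that together with $1$ they are linearly independent over~${\mathbb Q}$. We identify the annulus between the two circles with ${\mathbb R}/{\mathbb Z}\times[0,1]$, where $0$ corresponds to the inner circle.

Let $b\in Y$ and $a\in X$ have angles $\theta$ and $\varphi=\theta+u$, where $|u|<1/2$. Put
$$c(u)={\rm sign}(u)\,(3|u|-1)_+,\qquad w(u)=u-c(u).$$
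The edge $ba$ first follows the chord of the inner circle from $\theta$ to $\theta+c(u)$. For $|u|<1/3$ there is no chord. Then the edge follows the spiral $(\theta+c(u)+\tau w(u),\tau)$, $0\le\tau\le1$. A chord ends at the angle $3\varphi-2\theta$, so these ends are different from each other and from the vertices of~$Y$. The drawing is aligned.

Let us check that adjacent edges do not cross. The chords of the edges at $b$ have a common end. Relative to $\theta$, their spirals go from $c(u)$ to $u$ inside the interval $(-\frac12,\frac12)$. They do not cross, since $c$ is nondecreasing. The spirals of the edges at $a$ have a common end, and their values of $w$ are distinct and differ by less than $1$, so they do not cross either. Relative to $\varphi$, the chord of such an edge with $u>1/3$ cuts off the arc $[-u,2u-1]$. These arcs are nested and lie in $(-\frac12,0)$. The arcs for $u<-1/3$ are nested and lie in $(0,\frac12)$. Hence these chords do not cross.

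Now fix an edge with parameters $c$ and~$w$. The number of its crossings with another edge in the same hemisphere is a bounded function of the angles $(\theta',\varphi')$ of that edge. This function is locally constant outside a bounded number of segments in the unit square. A segment meets $O(m+N)$ cells of the $N\times m$ grid. Therefore our edge has $JmN+O(m+N)$ crossings, where $J$ is the expected number of crossings with an edge whose angles are independent and uniform.

Let $c'$ and $w'$ be the parameters of this random edge. For given $\varphi'-\theta'$, the two spirals cross at most once, and they do so with probability $|w-w'|$. The two chords cross with probability $2\min(|c|,|c'|)$. The variable $w'$ is uniform on $[-\frac13,\frac13]$. The variable $|c'|$ is zero with probability $\frac23$, and otherwise it is uniform on $[0,\frac12]$. Consequently,
$$J=\Bigl(\frac16+\frac32w^2\Bigr)+\frac23\bigl(|c|-c^2\bigr).$$
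If $c=0$, then $|w|\le\frac13$ and $J\le\frac13$. Otherwise $|w|=(1-2|c|)/3$ and $J=\frac13$. {\sf Thus every edge has at most $mn/6+O(m+n)$ crossings.}

\subsection{The lower bound}

Consider an aligned drawing of $K_{m,n}$, where $m,n\ge6$. Suppose that adjacent edges do not cross and that every edge has at most $k$ crossings. One side contains $N\ge n/2$ vertices of $Y$, and we consider only this side.

The star of a vertex $b$ divides the side into $m$ {\it sectors}. For another vertex $c\in Y$, let $W(b,c)$ be the pair of edges at $b$ which bound the sector containing~$c$. At every $a\in X$ the $N$ edges of our side leave $a$ in some linear order.

\begin{lem}
\label{wedge}
Let $b,c,c'\in Y$ be different, and let $a\in X$ be incident to no edge of $W(b,c)\cup W(b,c')$. Suppose that in the order at $a$ the edges $ac$ and $ac'$ both follow $ab$ or both precede it. Then the crossings of $ac'$ with $W(b,c)$ and the crossings of $ac$ with $W(b,c')$ number at least two in total.
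\end{lem}

\begin{proof}
The edges $ac$ and $ac'$ leave $a$ into the same sector of~$b$. Number the edges at $b$ cyclically as $f_0=ba,f_1,\dots,f_{m-1}$ so that this sector lies between $f_0$ and~$f_1$. Let $c$ lie between $f_j$ and $f_{j+1}$, and let $c'$ lie between $f_{j'}$ and~$f_{j'+1}$. By the condition on $a$ and by symmetry, we may assume that $1\le j\le j'\le m-2$.

Neither $ac$ nor $ac'$ crosses~$f_0$. Hence $ac$ crosses $f_1,\dots,f_j$, and $ac'$ crosses $f_1,\dots,f_{j'}$. If $j<j'$, then $ac'$ crosses both edges of $W(b,c)$. If $j=j'$, then both $ac$ and $ac'$ cross the edge $f_j$ of $W(b,c)=W(b,c')$.
\end{proof}

Sum the numbers of crossings on $W(b,c)$ over all ordered pairs $(b,c)$. The sum is at most $2kN(N-1)$.

For every $a\in X$ and every three vertices of our side, two of the three can play the role of $b$ in the order condition of lemma~\ref{wedge}: the first and the last at~$a$. This gives $2m\binom N3$ configurations $(a,b,\{c,c'\})$. For given $b$ and $\{c,c'\}$, at most four vertices $a$ are incident to $W(b,c)\cup W(b,c')$. Thus at most $12\binom N3$ configurations are excluded.

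Each of the remaining configurations contributes at least $2$ to our sum. No contribution is counted twice, because a pair $(b,c)$ and a crossing edge $ac'$ determine the configuration. Hence
$$2kN(N-1)\ge2(2m-12)\binom N3,$$
and
$$k\ge\frac{(m-6)(N-2)}3\ge\frac{(m-6)(n-4)}6.$$
This is at least $(m-6)(n-6)/6$, whichever part lies on the curve. Theorem~\ref{complete} is proved.

\smallskip
In particular, let $m$ and $n$ tend to infinity and let $\varepsilon>0$ be fixed. The graph $K_{m,n}$ is $k$-planar if $mn\le(6-\varepsilon)k$. By~\cite{O}, it is not $k$-planar if $mn\ge(8+\varepsilon)k$.

\end{document}
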